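\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathsf B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nt}[1]{\|#1\|_{\mathbb T}}
\newcommand{\fin}{\hfill$\square$\medskip}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Elliptic quantum circuits with a dense point spectrum\\[1mm]
and a sharp threshold for many-body localization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study an explicit family of interacting quasi-periodic circuits on the spin-$1/2$ chain. The gates are XYZ rotations whose angles are given by Jacobi elliptic functions. Zhedanov's cn- and dn-polynomials on the unit circle describe the free-fermion case. We solve the dynamics on the infinite chain and find an explicit threshold $L$ for the Liouville exponent $\beta(\alpha)$ of the frequency. If $\beta(\alpha)<L$, then for every phase an exponentially local automorphism conjugates the circuit to a classical Ising circuit. This gives pure point spectrum, a complete set of localized integrals of motion, and a zero-velocity Lieb--Robinson bound in operator norm. No small parameter, energy restriction or hypothesis on level statistics is needed. If $\beta(\alpha)>L$, then no exponentially local diagonalization exists for any phase.
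\end{abstract}

\section{Introduction}

Let $\A$ be the algebra of observables of an infinite spin chain, that is, the norm closure of $\bigotimes_{x\in\Z}M_d(\mathbb C)$. We write $a_x$ for the matrix $a$ placed at the site $x$, $\A_I$ for the subalgebra of a set $I$ of sites, and $\tr$ for the normalized trace. If $\tau$ is an automorphism of $\A$ and $\tr A^*A=1$, then
\begin{equation}\label{mom}
c_n=\tr(A^*\tau^nA),\qquad n\in\Z,
\end{equation}
are the moments of a probability measure on the unit circle, the spectral measure of $A$.

Zhedanov \cite{Zh} found that the moments $c_n=\cn(wn)$ correspond to the reflection parameters
\begin{equation}\label{zh}
a_{2n}=\cn(w(2n+1)),\qquad a_{2n+1}=-\dn(w(2n+2)),
\end{equation}
and to a dense point measure, and that the same holds with $\cn$ and $\dn$ interchanged. He asked for other explicit systems of this kind; scalar examples were given in \cite{TZ,Zh2}. We shall see that \eqref{zh} is a consequence of the Yang--Baxter equation, and that the dense point spectrum extends to the whole algebra of an interacting system.

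Given unitary matrices $R(u)$ on $\mathbb C^d\otimes\mathbb C^d$, let $R_x(u)$ act on the sites $x,x+1$, and let $r_x(u)=\Ad R_x(u)$, where $\Ad U(A)=UAU^{-1}$. For an irrational frequency $\alpha$ and a real phase $\theta$ consider the circuit
\begin{equation}\label{tau}
\tau=\tau_e\tau_o,\qquad
\tau_e=\prod_{x\ \rm even}r_x(\theta_x),\qquad
\tau_o=\prod_{x\ \rm odd}r_x(\theta_x),\qquad
\theta_x=\theta+x\alpha .
\end{equation}
Put $e(u)=e^{2\pi iu}$ and $\nt u={\rm dist}(u,\Z)$. The behaviour of $\tau$ will depend on
\[
\beta(\alpha)=\limsup_{m\to\infty}\frac1m\log\frac1{\nt{m\alpha}},\qquad
\delta(\alpha,\theta)=\limsup_{m\to\infty}\frac1m\log\frac{\nt{m\theta}}{\nt{m\alpha}} .
\]
Clearly $\delta\le\beta$ and $\delta(\alpha,0)=-\infty$. Every Diophantine $\alpha$ has $\beta(\alpha)=0$.

For the elliptic gates of Section 2 we compare these exponents with an explicit constant $L>0$. Each spin stays localized for all time if $\delta<L$ (Theorem \ref{T1}). The circuit has an exponentially local diagonalization if $\beta<L$ (Theorem \ref{T2}). Both conclusions fail when the respective inequalities are reversed (Theorem \ref{T4}). The measures of \cite{Zh} appear at $\theta=0$ (Theorem \ref{T3}). Earlier results on many-body localization are discussed in the last section.

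We now fix the meaning of locality. Let $\Pi_I$ be the normalized partial trace over the sites of $I$, and put $D_y(A)=\|A-\Pi_yA\|$. Since $\Pi_y$ is the average over unitary conjugations at the site $y$,
\[
D_y(A)\le\sup_{\|b\|\le1}\|[A,b_y]\|\le 2D_y(A),\qquad
\|A-\Pi_IA\|\le\sum_{y\in I}D_y(A).
\]
A family $A_i$ is {\it localized} at the sites $x_i$ if
\[
\|A_i\|\le C,\qquad D_y(A_i)\le Ce^{-\mu|y-x_i|}
\]
with $C,\mu>0$ independent of $i$. Then $A_i$ is a sum over $n\ge0$ of elements of $\A_{[x_i-n,x_i+n]}$ of norm $O(e^{-\mu n})$. Hence for every $B\in\A$
\begin{equation}\label{comm}
\|[A_i,B]\|\le C_\mu C\sum_y e^{-\mu|y-x_i|}D_y(B).
\end{equation}
The algebra of all $A$ for which $D_y(A)$ decays exponentially is denoted by $\D$. Single-site matrices $a,b$ in estimates always have norm at most 1.

A family of automorphisms $\gamma$ is {\it local} if
\begin{equation}\label{loc}
\|[\gamma(a_x),b_y]\|\le Ce^{-\mu|x-y|}
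\end{equation}
with common constants. The inverses are then local too, and \eqref{comm}, applied to $\gamma^{-1}(b_y)$, gives
\begin{equation}\label{ker}
D_y(\gamma A)\le C_\mu C\sum_xe^{-\mu|x-y|}D_x(A).
\end{equation}
An {\it interaction} is a derivation $X=\sum_x[h_x,\,\cdot\,]$ of $\D$ with $h_x$ localized at $x$. It is {\it real} if $h_x^*=-h_x$. A family of interactions is {\it bounded} if the constants are common.

Local families of automorphisms and bounded families of interactions send localized families to localized families. For automorphisms this is \eqref{ker}. For an interaction and $A$ localized at $0$, estimate $D_y([h_x,A])$ by \eqref{comm} when $|x|>|y|/2$, and by $C(D_y(h_x)+D_y(A))$ otherwise.

Derivatives of operators are taken in norm on each element of $\D$. The product rule holds for the families that we use. Indeed, their difference quotients are localized, a localized sequence tending to zero in norm has $\sum_yD_y\to0$, and $\|XA\|\le C\sum_yD_y(A)$.

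We need the Lieb--Robinson theorem in the following form \cite[Section 3]{NSY}. If $X_s$, $0\le s\le1$, is a bounded family of real interactions with each $h_x$ continuous in $s$, then there is a local family of automorphisms $W_s$ with
\begin{equation}\label{LR}
W_0=1,\qquad \partial_sW_s=W_sX_s,\qquad \partial_sW_s^{-1}=-X_sW_s^{-1}.
\end{equation}
Its constants depend only on those of $X_s$. For constant $X$ we write $W_s=e^{sX}$. The product rule gives the Duhamel formula
\begin{equation}\label{duh}
e^X-e^{X'}=\int_0^1e^{sX}(X-X')e^{(1-s)X'}ds .
\end{equation}

Interactions will be recognized by a standard averaging argument.

\begin{pr}\label{P1}
Let $Z$ be a $*$-derivation from the finitely supported elements into $\A$. Put
\[
h_x=\Pi_{(-\infty,x)}\int Z(U_x)U_x^*\,dU,
\]
where $dU$ is the Haar measure on $U(d)$. Then $h_x^*=-h_x$ and $Z=\sum_x[h_x,\,\cdot\,]$. If $w_x>0$ and the elements $Z(a_x)/w_x$ are localized at $x$, then so are the elements $h_x/w_x$.
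\end{pr}

{\it Proof}. For $I=[p,p']$ let $\kappa_I=\int Z(U)U^*dU$, where $U$ runs over the products of single-site unitaries in $I$. This element is skew-adjoint. Invariance of the measure gives $\kappa_I=Z(U)U^*+U\kappa_IU^*$, so $Z=[\kappa_I,\cdot\,]$ on $\A_I$. Therefore $\kappa_{\{x\}}=\kappa_I-\Pi_x\kappa_I$ for $x\in I$, and
\[
\sum_{x\in I}h_x=\Pi_{(-\infty,p)}\kappa_I-\Pi_{(-\infty,p']}\kappa_I .
\]
The commutator of this sum with $A\in\A_I$ is $\Pi_{(-\infty,p)}Z(A)$, which tends to $Z(A)$ as $p\to-\infty$. Finally, $\|h_x\|\le\sup_U\|Z(U_x)\|$, and $D_y(h_x)\le\sup_UD_y(Z(U_x))$ for $y\ne x$.\fin

\section{Elliptic gates and their properties}

Let $d=2$, let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices, and choose a modulus $0\le k<1$ and a coupling $J\ge0$. As usual $K,K'$ are the complete elliptic integrals and $k'^2=1-k^2$. Put
\[
J_1=J,\qquad J_2=\sqrt{J^2+k^2},\qquad J_3=\sqrt{J^2+1}.
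\]
With $v=2Ku$, define continuous angles $\phi_j(u)$, vanishing at $u=0$, by
\begin{equation}\label{phi}
\big(e^{i\phi_1},e^{i\phi_2},e^{i\phi_3}\big)=
\frac{(1+iJ_1\sn v,\ \dn v+iJ_2\sn v,\ \cn v+iJ_3\sn v)}{\sqrt{1+J^2\sn^2v}} .
\end{equation}
The {\it elliptic gate} is
\begin{equation}\label{gate}
R(u)=\exp\Big(\frac i2\sum_{j=1}^3\phi_j(u)\,\sigma^j\otimes\sigma^j\Big),
\end{equation}
and its threshold is
\begin{equation}\label{L}
L=\frac{\pi\lambda}{2K},\qquad
\lambda=\int_J^\infty\frac{ds}{\sqrt{(s^2+1)(s^2+k^2)}} .
\end{equation}
Thus $0<\lambda\le K'$, and $J_1,J_2,J_3$ are the values of ${\rm cs},{\rm ds},{\rm ns}$ at $\lambda$ for the modulus $k'$. At $J=k=0$ we have $L=\infty$ and the Ising gate $\exp(\frac{i\pi u}2\sigma^3\otimes\sigma^3)$.

\begin{pr}\label{P2}
The gate \eqref{gate} has the following properties.

{\rm(R1)} $R(0)=1$, $R(u)R(-u)=1$, and
\begin{equation}\label{YB}
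R_1(u)R_2(u+u')R_1(u')=R_2(u')R_1(u+u')R_2(u).
\end{equation}

{\rm(R2)} $R(u)$ is unitary for real $u$ and holomorphic for $|\im u|<L/\pi$.

{\rm(R3)} $R(u+1)=c\,(g\otimes1)R(u)(1\otimes g)$, where $|c|=1$, $g$ is unitary, $g^2=1$, and $g\otimes g$ commutes with $R(u)$.
\end{pr}

{\it Proof}. The Ising case is immediate. In general the angles are odd, which gives the first two relations of (R1). By Baxter's theorem \cite{Bax} (see \cite{Skl} for this form), equation \eqref{YB} is satisfied by $P\sum_{j=0}^3b_j\,\sigma^j\otimes\sigma^j$, where $P$ is the flip, $\sigma^0=1$, and
\[
b_0=\frac{\sn(v+\zeta)}{\sn\zeta},\quad b_1=1,\quad
b_2=\frac{\dn(v+\zeta)}{\dn\zeta},\quad b_3=\frac{\cn(v+\zeta)}{\cn\zeta}.
\]
On the joint eigenvectors of the $\sigma^j\otimes\sigma^j$ this matrix has the eigenvalues $\Lambda_j=b_0+b_1+b_2+b_3-2b_j$. Near $v=0$ it is therefore a scalar multiple of a matrix of the form \eqref{gate} with $e^{2i\phi_1}=\Lambda_2\Lambda_3/(\Lambda_0\Lambda_1)$. Equivalently,
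\[
i\tan\phi_1=\frac{b_0^2+b_1^2-b_2^2-b_3^2}{2(b_0b_1+b_2b_3)},
\]
and cyclically in $1,2,3$. The addition formulas \cite{WW} reduce these expressions to
\[
i\tan\phi_1=\frac{\sn v}{\sn2\zeta},\qquad
i\tan\phi_2=\frac{{\rm sd}\,v}{{\rm sd}\,2\zeta},\qquad
i\tan\phi_3=\frac{{\rm sc}\,v}{{\rm sc}\,2\zeta}.
\]
For $2\zeta=-i\lambda$ this is \eqref{phi}. Scalar factors cancel in \eqref{YB}, so (R1) follows by analytic continuation.

The Jacobi functions have no poles in $|\im v|<\lambda$. The function $1+J^2\sn^2v$ can vanish only at $v=\pm i\lambda$ modulo $2K$ and $2iK'$. It equals each numerator in \eqref{phi} times the value of that numerator at $-v$. Hence the angles are holomorphic in this strip, which proves (R2).

Finally, $u\to u+1$ changes the signs of $\phi_1,\phi_2$ and adds $\pi$ to $\phi_3$. This is (R3) with $g=\sigma^3$ and $c=i$.\fin

Sections 3--6 apply to any gate with the properties (R1)--(R3), for any $d$. By a {\it deformation} we mean a family $R_\varepsilon$, $0\le\varepsilon\le1$, of such gates with common $L,g,c$, which is smooth in $(\varepsilon,u)$ throughout the strip. The constant \eqref{L} decreases in both $J$ and $k$. So the parameters $(\varepsilon J,\varepsilon k)$ give a deformation from the Ising gate to \eqref{gate}, with $L$ equal to its value at $\varepsilon=1$.

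\section{Transfer automorphisms}

Call a real sequence $z=(z_x)_{x\in\Z}$ {\it admissible} if there is $\ell$ such that, for every real $u$, any $\ell$ consecutive sites contain a site $y$ with
\begin{equation}\label{good}
\|r_y(u-z_y)-1\|\le1/4 .
\end{equation}
The sequence attached to the circuit \eqref{tau} is
\begin{equation}\label{z}
z_{2j}=-\theta-j\alpha,\qquad z_{2j+1}=j\alpha .
\end{equation}
It is admissible, because $r_y(0)=1$, $r_y$ has period 2, and the rotation by $\alpha$ modulo 2 is minimal. Here $\ell$ can be taken independent of $\theta$ and, for a deformation, of $\varepsilon$. The other sequences used below arise by displacing entries a bounded distance or by inserting one entry. They are admissible with a common $\ell$.

\begin{lem}\label{L1}
Let $u$ be real, $A\in\A_{(-\infty,x]}$, and $A^{(n)}=r_n(u-z_n)\cdots r_x(u-z_x)A$. Then
\[
\|A^{(n')}-A^{(n)}\|\le C\,2^{-(n-x)/\ell}\|A\|,\qquad n'>n\ge x .
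\]
\end{lem}

{\it Proof}. Put $d_n=D_{n+1}(A^{(n)})$. The gates with index greater than $n$ fix $\Pi_{n+1}A^{(n)}$. Hence
\[
A^{(n')}=\Pi_{n+1}A^{(n)}+r_{n'}(u-z_{n'})B,\qquad B\in\A_{(-\infty,n']},\quad\|B\|=d_n .
\]
Thus $\|A^{(n')}-A^{(n)}\|\le2d_n$ and $d_{n'}\le2d_n$. If $n'$ satisfies \eqref{good}, then $d_{n'}=D_{n'+1}(r_{n'}B-B)\le d_n/2$. Apply this to successive sites satisfying \eqref{good}.\fin

This is the mechanism of forgetful quantum channels \cite{KW}. It allows us to define the pointwise norm limits
\[
S^x(u)=\lim_{n\to\infty}r_n(u-z_n)\cdots r_x(u-z_x),\qquad
S(u)=\lim_{x\to-\infty}S^x(u).
\]
On a finitely supported element the second limit is attained at a finite $x$. By the mirror image of the lemma the inverse products also converge, so $S(u)$ is an automorphism. Let $\Sigma$ be the shift $a_x\mapsto a_{x+1}$, and put
\[
T(u)=S(u)\Sigma,\qquad \Phi^x(u)a=S^x(u)a_x\in\A_{[x,\infty)} .
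\]
The family $T(u)$ is local, and $\Phi^x(u)a$ is localized at $x$. We add the subscript $z$ when the sequence varies. By the lemma, $T_{z^{(n)}}\to T_z$ and $\Phi^x_{z^{(n)}}\to\Phi^x_z$ pointwise if $z^{(n)}$ agrees with $z$ on intervals that exhaust $\Z$.

These objects are real-time versions of Baxter's transfer matrix and of the vertex operators of \cite{FJ}. Parts (a) and (c) below express the spins through them, as in the quantum inverse problem \cite{KMT}.

\begin{pr}\label{P3}
Let $u,v$ be real.

{\rm(a)} $\Phi^x(z_x)a=a_x$, \ $T(u+1)=T(u)$, \ and \ $\Phi^x(u+1)a=\Phi^x(u)(gag)$.

{\rm(b)} Let $z'$ be obtained by exchanging $z_y$ and $z_{y+1}$, and let $r=r_y(z_{y+1}-z_y)$. Then $rT_{z'}(u)=T_z(u)r$. If $y\ne x-1$, then also $r\Phi^x_{z'}(u)=\Phi^x_z(u)$.

{\rm(c)} $T(u)T(v)=T(v)T(u)$ \ and \ $T(z_x)\Phi^x(u)=\Phi^{x+1}(u)$.

{\rm(d)} $\tr\big(\Phi^x(u)a\cdot\Phi^x(v)b\big)=\tr\big(r_1(u-v)(a_1)\,b_1\big)$.
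\end{pr}

{\it Proof}. (a) The first relation follows from $R(0)=1$. Let
\begin{equation}\label{V}
V(u)=R_n(u-z_n)\cdots R_x(u-z_x).
\end{equation}
By (R3), $V(u+1)$ is a scalar multiple of
\[
g_x\cdots g_n\,V(u)\,g_{x+1}\cdots g_{n+1}=g_{n+1}V(u)g_x .
\]
Hence $S^x(u+1)=S^x(u)\Ad g_x$, which gives the other two relations.

(b) For $y\ge x$, one application of \eqref{YB} gives
\[
rS^x_{z'}(u)=S^x_z(u)\,r_{y+1}(z_{y+1}-z_y).
\]
Apply this to $a_x$ to get the relation for $\Phi^x$. Let $x\to-\infty$ and use $r_{y+1}\Sigma=\Sigma r_y$ to get the relation for $T$. For $y\le x-2$ the relation for $\Phi^x$ is trivial.

(c) Let $z[x,v]=(\dots,z_{x-1},v,z_x,\dots)$, with $v$ at the position $x$. The product $r_n(v-z_n)\cdots r_x(v-z_x)$ consists of the exchanges that lead from $z[n+1,v]$ to $z[x,v]$. Use (b) repeatedly and let $n\to\infty$:
\begin{equation}\label{ins}
S^x(v)T_{z[x,v]}(u)=T(u)S^x(v),\qquad
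S^x(v)\Phi^x_{z[x,v]}(u)=\Phi^x(u).
\end{equation}
As $x\to-\infty$, $T_{z[x,v]}(u)$ tends to $\Sigma T(u)\Sigma^{-1}$, and the first identity becomes $T(v)T(u)=T(u)T(v)$.

Next, $\Sigma\Phi^x(u)=\Phi^{x+1}_{z[x+1,z_x]}(u)$ takes values in $\A_{[x+1,\infty)}$. On this algebra $S(z_x)=S^{x+1}(z_x)$, because $R(0)=1$. The second identity of \eqref{ins}, at the site $x+1$, now gives $T(z_x)\Phi^x(u)=\Phi^{x+1}(u)$.

(d) Since $S^x(v)$ preserves the trace, \eqref{ins} shows that the left side equals $\tr(\Phi^x_{z[x,v]}(u)a\cdot b_x)$. In this expression the first gate is $r_x(u-v)$. All later gates fix $b_x$ and can be removed.\fin

\section{Charges in the complex strip}

Put $H(u)=R'(u)R(u)^{-1}$ and
\begin{equation}\label{Q}
h_y(u)=S^{y+1}(u)H_y(u-z_y),\qquad Q(u)=\sum_y[h_y(u),\,\cdot\,].
\end{equation}
By Lemma \ref{L1}, the $Q(u)$ with real $u$ form a bounded family of real interactions. The relations $S^{y+1}(u+1)=S^{y+1}(u)\Ad g_{y+1}$ and $H_y(u+1)=g_yH_y(u)g_y$ show that $h_y$ has period 1. We define the Fourier modes
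\[
Q_m=\int_0^1Q(u)e(-mu)\,du .
\]

\begin{pr}\label{P4}
The interactions $Q(u)$ commute, and
\begin{equation}\label{TQ}
T(v)T(u)^{-1}=\exp\int_u^vQ(s)\,ds .
\end{equation}
In particular, $e^{Q_0}=1$.
\end{pr}

{\it Proof}. For the product \eqref{V} we have
\[
V'V^{-1}=\sum_{y=x}^nr_n(u-z_n)\cdots r_{y+1}(u-z_{y+1})H_y(u-z_y).
\]
The terms are localized at $y$, uniformly in $n$, and tend to $h_y(u)$. By \eqref{comm} we may pass to the limit in the integrated equation for $\Ad V(u)$. This gives $\partial_uT(u)=Q(u)T(u)$ on finitely supported elements, and then on $\D$ by approximation.

Differentiating $T(u)T(v)=T(v)T(u)$ in $u$ gives $[Q(u),T(v)]=0$. Differentiating this in $v$ gives $[Q(u),Q(v)]=0$.

If two real interactions $X,X'$ commute, then $e^{-sX}X'e^{sX}$ has zero derivative in $s$, and hence so does $e^{-s(X+X')}e^{sX}e^{sX'}$. Thus $e^{X+X'}=e^Xe^{X'}$. By \eqref{duh}, the derivative of $\exp(-\int_u^vQ)\,T(v)$ in $v$ vanishes, which proves \eqref{TQ}. The last statement follows from $T(1)=T(0)$.\fin

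The threshold is determined by the decay of $Q_m$. For homogeneous chains, charges of this type are known to be quasi-local in a strip in the Hilbert--Schmidt sense \cite{IMPZ}. We need the operator norm and the full width of the strip. The idea is to pair $u$ with $\bar u$. The pair is unitary for a modified inner product, as in a complementary series representation.

\begin{pr}\label{P5}
Let $0<L'<L$. The elements $h_x(u)$ and $\Phi^x(u)a$ extend holomorphically to the strip $|\im u|\le L'/2\pi$, and they are localized at $x$ uniformly in this strip. Consequently
\begin{equation}\label{decay}
\{e^{L'|m|}Q_m:\ m\in\Z\}\quad\hbox{is a bounded family of interactions.}
\end{equation}
For a deformation the same statements hold, uniformly in $\varepsilon$, for each derivative in $\varepsilon$.
\end{pr}

{\it Proof}. By analytic continuation, $R(u)^*=R(\bar u)^{-1}=R(-\bar u)$. Hence $R(is)$ is Hermitian and invertible for real $|s|<L/\pi$. Since $R(0)=1$, it is positive definite.

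Choose $L'<L''<L$ and let $|\im u|\le L''/2\pi$. Put
\[
G_y=R_y(\bar u-u)>0,\qquad F_y=R_y(u-z_y)R_{y+1}(\bar u-z_y).
\]
Then $(F_y^*)^{-1}=R_y(\bar u-z_y)R_{y+1}(u-z_y)$, and equation \eqref{YB} reads
\[
F_yG_yF_y^*=G_{y+1}.
\]
Thus $G_{y+1}^{-1/2}F_yG_y^{1/2}$ is unitary. By telescoping,
\begin{equation}\label{F}
\|(F_n\cdots F_x)^{\pm1}\|^2\le\|G_0\|\,\|G_0^{-1}\|\le C
\end{equation}
for all $n\ge x$.

Reordering commuting factors gives $F_n\cdots F_x=V(u)\,\Sigma(V(\bar u))$. The second factor commutes with $\A_{(-\infty,x]}$. So for $A$ in this algebra,
\[
A^{(n)}(u)=V(u)AV(u)^{-1}=\Ad(F_n\cdots F_x)A
\]
has norm at most $C\|A\|$.

Take $A=a_x$ or $A=H_{x-1}(u-z_{x-1})$. The increment $A^{(n+1)}(u)-A^{(n)}(u)$ is holomorphic, is supported in $[x-1,n+2]$, and is bounded for $|\im u|\le L''/2\pi$. On the real axis it is exponentially small in $n-x$ by Lemma \ref{L1}. By the three lines theorem it is exponentially small on every narrower strip. This proves the first statement. Moving the contour in the definition of $Q_m$ to $\im u=\pm L'/2\pi$ gives \eqref{decay}.

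For a deformation, the Leibniz rule and \eqref{F} give $\partial_\varepsilon^jA^{(n)}=O((n-x+1)^j)$. Apply the interpolation inequality
\[
\|f^{(j)}\|_\infty^2\le C_j\|f\|_\infty\big(\|f\|_\infty+\|f^{(2j)}\|_\infty\big)
\]
on $0\le\varepsilon\le1$ to the increments. Their derivatives are again exponentially small, and the same conclusions follow.\fin

\section{Exact solution and the point spectrum}

From now on $z$ is the sequence \eqref{z}. Exchange its entries across all bonds $(x,x+1)$ with even $x$, and call the result $z'$. The gates attached to these exchanges by Proposition \ref{P3}(b) are exactly those of $\tau_e$. Next exchange the entries of $z'$ across all odd bonds. The gates are those of $\tau_o$, and the resulting sequence is $z+\alpha$. Passing to the limit from finitely many exchanges, we obtain
\begin{equation}\label{cov}
\tau\,T(u)=T(u+\alpha)\,\tau,\qquad \tau\,Q(u)=Q(u+\alpha)\,\tau .
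\end{equation}
So the circuit shifts the spectral parameter. It is a discrete counterpart of the lattice boost, the generator of Baxter's corner transfer matrix \cite{Th}.

Let $x$ be odd. Then $z'_{x-1}=z_x$, and parts (b) and (c) of Proposition \ref{P3} give
\begin{align*}
\tau\Phi^x(u)&=\tau_e\Phi^x_{z'}(u+\alpha)=\tau_eT_{z'}(z_x)\Phi^{x-1}_{z'}(u+\alpha)\\
&=T(z_x)\Phi^{x-1}(u+\alpha)=T(z_x)T(z_{x-1})^{-1}\Phi^x(u+\alpha).
\end{align*}
For even $x$ write $\Phi^x=T(z_{x-1})\Phi^{x-1}$ and use \eqref{cov}. The prefactor is then $T(z_{x+1})T(z_{x-2})^{-1}$. With $p_x=\lfloor x/2\rfloor\alpha$, both cases take the form
\begin{equation}\label{step}
\tau\Phi^x(u)=\Gamma_x(0)\Phi^x(u+\alpha),\qquad
\Gamma_x(s)=T(p_x+s)\,T(p_x+s-\theta_{x-1})^{-1}.
\end{equation}

\begin{pr}\label{P6}
For all $t,x\in\Z$,
\begin{equation}\label{sol}
\tau^t(a_x)=\exp\Big(\{t\theta_{x-1}\}Q_0+\sum_{m\ne0}c_{x,m}\big(e(mt\alpha)-1\big)Q_m\Big)\,\Phi^x(z_x+t\alpha)a ,
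\end{equation}
where $\{\cdot\}$ is the fractional part and
\[
c_{x,m}=\frac{e(mp_x)}{2\pi im}\,\frac{1-e(-m\theta_{x-1})}{e(m\alpha)-1}.
\]
\end{pr}

{\it Proof}. Start from $a_x=\Phi^x(z_x)a$ and iterate \eqref{step} by means of \eqref{cov}. For $t\ge0$ the operator in front of $\Phi^x(z_x+t\alpha)a$ is $\prod_{j=0}^{t-1}\Gamma_x(j\alpha)$. For $t<0$ it is $\prod_{j=t}^{-1}\Gamma_x(j\alpha)^{-1}$. Insert \eqref{TQ}, expand $Q$ in its Fourier series, and sum the geometric progression in $j$. The coefficient of $Q_0$ is $t\theta_{x-1}$. Its integer part can be dropped, because $e^{Q_0}=1$.\fin

The only term that grows with time has thus disappeared.

\begin{thm}\label{T1}
Let $R$ satisfy {\rm(R1)--(R3)}.

{\rm(i)} If $\delta(\alpha,\theta)<L$, then for each fixed $x$ the family $\tau^t(a_x)$, $t\in\Z$, is localized. The eigenvectors of $\tau$ with eigenvalues $e(m\alpha/2+n\theta)$, $m,n\in\Z$, span a norm dense subspace of $\A$. In particular, every spectral measure \eqref{mom} is pure point. The same is true with any $\tau$-invariant state in place of the trace.

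{\rm(ii)} If $\beta(\alpha)<L$, then there are $C,\mu>0$ such that
\begin{equation}\label{zero}
\sup_{t\in\Z}\|[\tau^t(a_x),b_y]\|\le Ce^{-\mu|x-y|}\|a\|\,\|b\|
\end{equation}
for all $x,y$ and all $\theta$.
\end{thm}

{\it Proof}. We have the two estimates
\[
|c_{x,m}|\le|x-1|+\frac{\nt{m\theta}}{\nt{m\alpha}},\qquad
|c_{x,m}|\le\frac1{\nt{m\alpha}} .
\]
Use \eqref{decay} with $L'>\delta$ in case (i) and $L'>\beta$ in case (ii). The exponents in \eqref{sol} then form a bounded family of real interactions. The bound is uniform in $t$, and in case (ii) it is also uniform in $x$ and $\theta$. By \eqref{LR} their exponentials form a local family. Since $\Phi^x(u)a$ is localized at $x$, both localization statements follow.

In case (i), formulas \eqref{sol} and \eqref{duh}, together with $e^{Q_0}=1$, show that $\tau^t(a_x)=F(t\xi)$. Here $\xi=(\alpha/2,\theta)$, and $F$ is a norm continuous function on $\mathbb R^2/\Z^2$. On the closed subgroup generated by $\xi$ we have $\tau F(\,\cdot\,)=F(\,\cdot+\xi)$ by continuity. The nonzero Fourier coefficients of $F$ on this compact group are therefore eigenvectors with the stated eigenvalues, and $a_x=F(0)$ lies in their closed span. The span of all such eigenvectors is an algebra, so it is dense in $\A$.\fin

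\section{Reduction to the Ising circuit}

We now build the integrals of motion by following the circuit along a deformation. The method combines Moser's deformation argument with the Gottschalk--Hedlund principle that a bounded cocycle is a coboundary.

\begin{thm}\label{T2}
Let $\beta(\alpha)<L$ and let $\theta$ be arbitrary. The circuits $\tau_\varepsilon$ of a deformation are conjugate to one another by local automorphisms. In particular, for the elliptic gates with any $J\ge0$ and $0\le k<1$ there is a local automorphism $W$ such that
\begin{equation}\label{ising}
W\tau W^{-1}=\prod_{x\in\Z}\Ad\exp\Big(\frac{i\pi}2(\theta+x\alpha)\,\sigma^3_x\sigma^3_{x+1}\Big).
\end{equation}
\end{thm}

{\it Proof}. Write $\partial=\partial_\varepsilon$ and omit the index $\varepsilon$. Formula \eqref{sol} has the form $\tau^t(a_x)=e^EB$, and the scalar coefficients in $E$ do not depend on $\varepsilon$. By Proposition \ref{P5}, each derivative of $E$ is a bounded family of interactions, and each derivative of $B$ is localized at $x$. By \eqref{duh},
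\[
\partial(e^EB)=e^E\partial B+\int_0^1e^{sE}(\partial E)e^{(1-s)E}B\,ds .
\]
Applying this rule twice, we see that $\partial\tau^t(a_x)$ and $\partial^2\tau^t(a_x)$ are localized at $x$, uniformly in $t,x,\varepsilon$.

On finitely supported elements define the $*$-derivations $Z_t=\tau^{-t}\partial(\tau^t)$. They satisfy
\begin{equation}\label{coc}
Z_{t+1}=\tau^{-1}Z_t\tau+Z_1 .
\end{equation}
The family $\tau^{-t}$ is local by Theorem \ref{T1}(ii), uniformly in $\varepsilon$. So $Z_t(a_x)$ is localized at $x$, uniformly in $t$ and $\varepsilon$. By Proposition \ref{P1}, the $Z_t$ form a bounded family of real interactions. It follows that
\[
\partial Z_t(a_x)=-Z_tZ_t(a_x)+\tau^{-t}\partial^2\tau^t(a_x)
\]
is uniformly bounded.

A family localized at a fixed site is precompact in norm. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of the means $N^{-1}\sum_{t<N}Z_t$ converges on every $a_x$, uniformly in $\varepsilon$. It then converges on every finitely supported element. By Proposition \ref{P1}, the limit $X=X_\varepsilon$ is a bounded family of real interactions whose terms are continuous in $\varepsilon$.

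Average \eqref{coc} and use $Z_N/N\to0$. We get $X=\tau^{-1}X\tau+\tau^{-1}\partial\tau$, that is,
\[
\partial\tau=\tau X-X\tau .
\]
This identity extends to $\D$ by approximation. Let $W_\varepsilon$ be the local automorphisms that \eqref{LR} associates with $X_\varepsilon$. Then
\[
\partial(W\tau W^{-1})=W(X\tau+\partial\tau-\tau X)W^{-1}=0,
\]
so $W_\varepsilon\tau_\varepsilon W_\varepsilon^{-1}=\tau_0$. The deformation at the end of Section 2 gives \eqref{ising}.\fin

The operators $I_x=W^{-1}(\sigma^3_x)$ are self-adjoint, are localized at $x$, and satisfy
\[
\tau(I_x)=I_x,\qquad I_x^2=1,\qquad [I_x,I_y]=0 .
\]
They generate a maximal abelian subalgebra of $\A$. Every choice of the signs $I_x=\pm1$ defines a pure $\tau$-invariant state. By \eqref{ker}, correlations in these states decay exponentially, uniformly in the signs.

\section{Special case of the half-line: cn- and dn-moments}

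Return to the elliptic gates with $(J,k)\ne(0,0)$, and put $\theta=0$. The gate on the bond $(0,1)$ is the identity, so the sites $x\ge1$ evolve by themselves. Theorem \ref{T1}(i) applies to every irrational $\alpha$, and \eqref{sol} reduces to
\begin{equation}\label{edge}
\tau^n(a_1)=\Phi^1(n\alpha)a .
\end{equation}

\begin{thm}\label{T3}
Let $\theta=0$ and $w=2K\alpha$. The moments \eqref{mom} of $\sigma^2_1$ and $\sigma^3_1$ are
\begin{equation}\label{cndn}
c^{(2)}_n=\frac{\cn(wn)}{1+J^2\sn^2(wn)},\qquad
c^{(3)}_n=\frac{\dn(wn)}{1+J^2\sn^2(wn)} .
\end{equation}
The spectral measures are concentrated on the points $e(s\alpha)$, where $s\in\Z+\frac12$ for $j=2$ and $s\in\Z$ for $j=3$. The masses are
\begin{equation}\label{rho}
\rho^{(j)}_s=\frac{\pi}{2KJ_j}\,\frac{\cosh(\pi s(K'-\lambda)/K)}{\cosh(\pi sK'/K)}
\ \ge\ \frac{\pi}{2KJ_j}\,e^{-2L|s|}.
\end{equation}
For $k=0$ the formula is understood as a limit, and equality holds.
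\end{thm}

{\it Proof}. By Proposition \ref{P3}(d), for any admissible sequence
\begin{equation}\label{two}
\tr\big(\Phi^x(u)\sigma^j\cdot\Phi^x(u')\sigma^j\big)=f_j(u-u'),
\end{equation}
where $f_j(u)=\tr(r_1(u)(\sigma^j_1)\sigma^j_1)$. From \eqref{gate}, $f_2=\cos\phi_1\cos\phi_3$ and $f_3=\cos\phi_1\cos\phi_2$. Together with \eqref{phi} and \eqref{edge} this gives \eqref{cndn}.

It remains to show that $f_j(u)=\sum_s\rho^{(j)}_se(su)$. Let $J,k>0$ and regard $f_j$ as an even function of $v=2Ku$. It changes sign under $v\to v+2iK'$. In the rectangle with vertices $\pm K$ and $\pm K+2iK'$ its only poles are $i\lambda$ and $2iK'-i\lambda$. Both have residue $1/(2iJ_j)$, since $\sn,\cn,\dn$ take the values $i/J,\ J_3/J,\ J_2/J$ at $i\lambda$. Integrate $f_je^{i\pi sv/K}$ around the rectangle. The vertical sides cancel, and
\[
2K\big(1+e^{-2\pi sK'/K}\big)\rho_s^{(j)}
=\frac\pi{J_j}\big(e^{-\pi s\lambda/K}+e^{-\pi s(2K'-\lambda)/K}\big).
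\]
This is the equality in \eqref{rho}. The inequality is $\cosh(a-b)\ge e^{-|b|}\cosh a$. The cases $J=0$ and $k=0$ follow by continuity.\fin

\section{Frequencies above the threshold}

The masses \eqref{rho} also show that the rate in \eqref{decay} cannot be improved. In this section the gates are elliptic, $L<\infty$, and $\theta$ is arbitrary.

\begin{lem}\label{L2}
There is $c>0$ such that $\|Q_m\sigma^1_x\|\ge c\,e^{-L|m|}$ for all $m$ and $x$.
\end{lem}

{\it Proof}. By \eqref{gate} and \eqref{Q},
\[
h_y(u)=\frac i2\sum_j\phi_j'(u-z_y)\,\sigma^j_y\cdot\Phi^{y+1}(u)\sigma^j .
\]
The terms with $y>x$ commute with $\sigma_x^1$. Those with $y<x$ contain a Pauli matrix at the site $y$, and so do their commutators with $\sigma^1_x$. Therefore
\[
\Pi_{(-\infty,x]}\big(\sigma^2_x\cdot Q(u)\sigma^1_x\big)=-\phi_3'(u-z_x)\,\Phi^{x+1}(u)\sigma^3 .
\]
By \eqref{two}, the Fourier coefficients $\psi_s$ of $\Phi^{x+1}(u)\sigma^3$ are orthogonal with respect to the trace, and $\tr\psi_s^*\psi_s=\rho_s^{(3)}$. The mean value of $\phi_3'$ is $\pi$. So the $m$-th Fourier coefficient of the right side is an orthogonal sum that contains the term $-\pi\psi_m$. Hence $\|Q_m\sigma_x^1\|^2\ge\pi^2\rho^{(3)}_m$, and we apply \eqref{rho}.\fin

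We measure the spreading of a spin by
\[
\M_x(N)=\max_{0\le t\le N}\ \sum_y(1+|y-x|)\,D_y(\tau^t\sigma^1_x).
\]
Let $q_n$ be the denominators of the convergents of $\alpha$. Recall that
\[
\frac1{2q_{n+1}}\le\nt{q_n\alpha}\le\frac1{q_{n+1}},\qquad
\beta(\alpha)=\limsup_{n\to\infty}\frac{\log q_{n+1}}{q_n}.
\]

\begin{thm}\label{T4}
There are $c,C>0$, independent of $x$, $n$ and $\theta$, such that
\begin{equation}\label{low}
\M_x(q_{n+1})\ge c\,q_{n+1}\nt{q_n\theta_{x-1}}\,e^{-Lq_n}-Cq_n .
\end{equation}
This has the following consequences.

{\rm(i)} If $\delta(\alpha,\theta)>L$, then $\M_x(N)$ is unbounded for every $x$. In particular, the family $\tau^t\sigma^1_x$, $t\in\Z$, is not localized.

{\rm(ii)} If $\beta(\alpha)>L$, then for every $\theta$
\begin{equation}\label{pow}
\limsup_{N\to\infty}\frac{\log\sup_x\M_x(N)}{\log N}\ge1-\frac L{\beta(\alpha)} .
\end{equation}
The bound \eqref{zero} fails, and there is no local automorphism $W$ for which $W\tau W^{-1}$ fixes all the $\sigma^3_x$.
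\end{thm}

{\it Proof}. Fix $x$ and put $\B=\Gamma_x(0)^{-1}\tau$. By \eqref{cov} and \eqref{step},
\[
\B\,T(u)=T(u+\alpha)\B,\qquad \B\,\Phi^x(u)=\Phi^x(u+\alpha).
\]
By Proposition \ref{P3}, $a_y=P_y(0)\Phi^x(z_y)a$, where $P_y(s)$ is a product of $|y-x|$ factors $T(z_j+s)^{\pm1}$. Hence $\B^ta_y$ is the value at $s=t\alpha$ of
\[
P_y(s)\,\Phi^x(z_y+s)a .
\]
This is a continuously differentiable function of $s$ with period 2. The numbers $t\alpha$ are dense modulo 2. So there are $*$-endomorphisms $\B_s$, pointwise continuous in $s$, with $\B_{t\alpha}=\B^t$. They satisfy
\begin{equation}\label{Bs}
\B_s\tau=\Gamma_x(s)\Gamma_x(0)^{-1}\tau\B_s ,
\end{equation}
since this holds for $s=t\alpha$.

Let $Y=\partial_s\B_s|_{s=0}$ on finitely supported elements. Then $Y(a_y)$ is the sum of $\partial_u\Phi^y(u)a|_{u=z_y}$ and $|y-x|$ terms $\pm Q(z_j)a_y$. Thus $Y(a_y)/(1+|y-x|)$ is localized at $y$. By Proposition \ref{P1} and \eqref{comm},
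\begin{equation}\label{Y}
\|YA\|\le C\sum_y(1+|y-x|)D_y(A).
\end{equation}
Differentiating \eqref{Bs} gives $Y\tau-\tau Y=(Q(p_x)-Q(p_x-\theta_{x-1}))\tau$. Put
\[
f(u)=\big(Q(p_x+u)-Q(p_x+u-\theta_{x-1})\big)\sigma^1_x .
\]
By \eqref{cov},
\[
\sum_{j=1}^tf(-j\alpha)=\tau^{-t}Y\tau^t\sigma_x^1-Y\sigma^1_x .
\]
By \eqref{Y}, these sums have norm at most $C\M_x(N)$ for $t\le N$.

Take $m=q_n$ and $N=q_{n+1}$. Since $N\nt{m\alpha}\le1$, summation by parts gives
\[
\Big\|\sum_{j=1}^Nf(-j\alpha)e(mj\alpha)\Big\|\le C\M_x(N).
\]
The Denjoy--Koksma inequality \cite{Her} states that the sum of a 1-periodic function over $q_{n+1}$ consecutive points of an orbit differs from $q_{n+1}$ times its mean by at most its total variation. It extends to $\A$-valued functions by duality. The function $f(u)e(-mu)$ has variation $O(m)$ by Proposition \ref{P5}. We conclude that
\[
N\,|1-e(-m\theta_{x-1})|\;\|Q_m\sigma^1_x\|\le C\M_x(N)+Cm .
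\]
Lemma \ref{L2} now gives \eqref{low}.

(i) Choose $L<\kappa<\delta$. There are infinitely many $m$ with $\nt{m\theta}/\nt{m\alpha}\ge e^{\kappa m}$. For large such $m$ we have $\nt{m\alpha}<1/(2m)$. By Legendre's theorem, $m=jq_n$ and $\nt{m\alpha}=j\nt{q_n\alpha}$ for some $j,n$. Since $\nt{m\theta}\le j\nt{q_n\theta}$,
\[
2q_{n+1}\nt{q_n\theta}\ge\frac{\nt{q_n\theta}}{\nt{q_n\alpha}}\ge e^{\kappa m}\ge e^{\kappa q_n}.
\]
This happens for infinitely many $n$. Also $q_{n+1}\nt{q_n\theta_{x-1}}\ge q_{n+1}\nt{q_n\theta}-|x-1|$. So the right side of \eqref{low} is unbounded.

(ii) We have $\sup_x\nt{q_n\theta_{x-1}}=1/2$. If $L<\kappa<\beta$, then $q_{n+1}\ge e^{\kappa q_n}$ infinitely often. For these $n$, \eqref{low} gives
\[
\sup_x\M_x(q_{n+1})\ge c\,q_{n+1}^{1-L/\kappa}-C\log q_{n+1}.
\]
This proves \eqref{pow} and excludes \eqref{zero}.

Suppose that $W$ is local and that $\tilde\tau=W\tau W^{-1}$ fixes all the $\sigma^3_y$. The unitaries $U_x=\tilde\tau(\sigma^1_x)\sigma^1_x$ are localized at $x$ and commute with all the $\sigma^3_y$. They therefore lie in the maximal abelian algebra generated by the $\sigma^3_y$, and $\tilde\tau$ fixes them. Hence $\tilde\tau^t\sigma^1_x=U_x^t\sigma^1_x$. So for $t\ge1$ the automorphism $\tilde\tau^t$ satisfies \eqref{loc} with a fixed $\mu$ and with the constant $Ct$. Three applications of \eqref{ker} to $\tau^t=W^{-1}\tilde\tau^tW$ give
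\[
D_y(\tau^t\sigma^1_x)\le\min\big(2,\ Ct\,e^{-\mu'|x-y|}\big).
\]
Then $\sup_x\M_x(N)=O(\log^2N)$, which contradicts \eqref{pow}.\fin

\section{Limits $J=0$ and $k=0$}

At $J=0$ the angle $\phi_1$ vanishes and the circuit consists of free fermions. Let $\theta=0$ and consider the Majorana operators
\[
\chi_1=\sigma^2_1,\quad\chi_2=\sigma^1_1\sigma^3_2,\quad
\chi_3=\sigma^1_1\sigma^1_2\sigma^2_3,\quad
\chi_4=\sigma^1_1\sigma^1_2\sigma^1_3\sigma^3_4,\ \dots
\]
The gate at $x$ rotates the plane of $\chi_x,\chi_{x+1}$ and fixes the other $\chi_y$. The cosine of the angle is $\cn(wx)$ for odd $x$ and $\dn(wx)$ for even $x$. So, up to sign conventions, $\tau$ acts on the span of the $\chi_y$ as the CMV matrix with the parameters \eqref{zh}. Interchanging $\sigma^2$ and $\sigma^3$ gives the dn-polynomials. Here $\lambda=K'$, and \eqref{cndn}, \eqref{rho} become the moments and weights of Theorems 1 and 2 of \cite{Zh}. Proposition \ref{P3}(d) explains why the moments and the reflection parameters are values of the same functions: the moment of order $n$ is computed from the $n$-th gate alone. The general relation between polynomials on the unit circle and free-fermion circuits is described in \cite{YM}.

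For $J>0$ all three terms in \eqref{gate} are present, and the Jordan--Wigner fermions interact. At $k=0$ we have $\phi_1=\phi_2$ and obtain the XXZ circuit
\[
\tan\phi_1=\frac{\sin\pi u}{\sinh L},\qquad\tan\phi_3=\frac{\tan\pi u}{\tanh L},
\]
with anisotropy $\Delta=J_3/J_1=\cosh L$. By Theorems \ref{T2} and \ref{T4}, this circuit has a local diagonalization when $\Delta>\cosh\beta(\alpha)$ and has none when $1<\Delta<\cosh\beta(\alpha)$. For a Diophantine frequency it is localized for every $\Delta>1$.

\section{Remarks concerning many-body localization}

The existence of a locality preserving diagonalization is the usual definition of full many-body localization \cite{Huv}. For strongly disordered chains it has been derived from the hypothesis of limited level attraction, by Imbrie \cite{Im} and by De Roeck, Hannani and Huveneers \cite{DHH}. Unconditional localization results concern free fermions \cite{HSS}, where bounds of the form \eqref{zero} were proved in the mean, the ground state of quasi-periodic chains \cite{Mas}, and fixed energy intervals of the random XXZ chain \cite{EK}. Known solvable examples include coupled linear rotors \cite{KGRG} and circuits whose integrals of motion have strictly finite support \cite{BKP}. Our circuit is not a finite-range rewriting of a diagonal one. For instance, at $\theta=0$ the automorphism $W$ cannot have finite range, because the measures of Theorem \ref{T3} have infinitely many atoms.

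Circuits built from solutions of \eqref{YB} have been studied extensively, see \cite{MGK}. The inhomogeneous examples of \cite{WLZY} show ballistic, superdiffusive or diffusive transport. Closest in spirit to \eqref{cov} are the revivals that Gritsev and Polkovnikov \cite{GP} obtained by driving a chain with its boost operator. The couplings of that operator grow linearly along the chain, whereas the gates in \eqref{tau} are quasi-periodic.

The small denominators in \eqref{sol} are those of the Maryland model \cite{GFP}, and $\delta(\alpha,\theta)$ is modelled on the index that Jitomirskaya and Liu \cite{JL} introduced for it. The line $\beta=L$ corresponds to the sharp transition for the almost Mathieu operator \cite{AYZ}. These are one-particle results. We know of no earlier interacting spin chain for which such a threshold has been proved.

The circuit \eqref{tau} is fine-tuned, and we make no claim about its stability under perturbations that violate \eqref{YB}. We have not treated the critical cases $\beta=L$ and $\delta=L$, or determined the spectral type for $\delta>L$. We also do not know whether the scalar reflection parameters of the moments \eqref{cndn} have a closed form when $J,k>0$.

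\end{document}
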